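\documentclass[10pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\newcommand{\w}{\wedge}
\newcommand{\hfp}{H\mathbb{F}_p}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cbc}[1]{\langle #1^*\rangle}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Infinite reflexive spectra]{Infinite reflexive spectra and Spanier--Whitehead duality at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the natural map from a $p$-local spectrum to its Spanier--Whitehead double dual can be an equivalence without the spectrum being finite. In fact every rational equivalence between finite spectra factors through such a reflexive spectrum, which agrees with the source in homotopy and with the target in cohomotopy through any given range. It follows that the Postnikov truncations of a torsion reflexive spectrum and of its dual can be prescribed independently, and that there are nonzero self-dual spectra of arbitrarily high connectivity. The duality can be made to hold with coefficients in $BP$, and we determine which coefficient spectra of finite type are possible. We also construct reflexive spectra that are not bounded below, and others with an uncountable homotopy group.
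\end{abstract}

\maketitle

\section{Introduction}

Spanier--Whitehead duality~\cite{SW} assigns to a spectrum $X$ the function spectrum $DX=F(X,S)$, where $S$ is the sphere. There are two senses in which $X$ may be said to satisfy duality, which Dold and Puppe separated in~\cite{DP}. First, $X$ is \emph{strongly dualizable} if the natural map $DX\w E\to F(X,E)$ is an equivalence for every $E$. Second, $X$ is \emph{reflexive} if the natural map $X\to DDX$ is an equivalence. The first condition implies the second, and it holds exactly for the finite spectra~\cite[Thm.~2.1.3]{HPS}. This paper is about the converse. We fix a prime $p$, work $p$-locally, and ask whether every reflexive spectrum is finite. We regard this question as folklore, and to our knowledge it has not been answered.

The obvious candidates for a counterexample fail. Margolis~\cite{Mar} and Lin~\cite{Lin} proved that $D\hfp=0$, so finite type is not enough for reflexivity. The Segal conjecture~\cite{Car} gives $D(\Sigma^\infty BC_p)\simeq S^\w_p\vee\Sigma^\infty BC_p$. This comes close to self-duality, but the double dual has nonzero $\pi_0$, and so $\Sigma^\infty BC_p$ is not reflexive either.

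In neighboring categories more is known. Strickland~\cite{Str} showed that Morava $E$-theory is $K(n)$-locally self-dual up to a shift, although it is not strongly dualizable. In the derived category of $\mathbb{Z}$, every complex with finitely generated homology in each degree is reflexive. This example can be imitated in integral spectra by using infinitely many primes at once, since the first $\ell$-torsion in the stable stems appears later and later as $\ell$ grows (Remark~\ref{integral}). That device is not available at a single prime.

Our main result answers the question in the negative, at every prime. We prove the following as Corollaries~\ref{example} and~\ref{count}.\\

\noindent\textbf{Theorem A:} For every $n\geq 1$ there is a nonzero reflexive spectrum $X$ such that $X$ and $DX$ are both $n$-connective and have finite homotopy groups. No such $X$ is finite. Up to equivalence, there are exactly $2^{\aleph_0}$ reflexive spectra of finite type.\\

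In particular $X\vee DX$ is a nonzero, $n$-connective spectrum equivalent to its own dual. Nothing like this happens for complexes of abelian groups, or for finite spectra, where duality reverses the dimensions of cells. For reflexive spectra there turns out to be no relation at all between the bottom of $X$ and the bottom of $DX$. The next statement combines Corollary~\ref{factor} and Theorem~\ref{prescribe}.\\

\noindent\textbf{Theorem B:} Let $n$ be an integer.
\begin{enumerate}
\item Every rational equivalence $A\to B$ of finite spectra factors as $A\to X\to B$, where $X$ is reflexive and of finite type, and both $A\to X$ and $DB\to DX$ have $n$-connective cofiber.
\item If $P$ and $Q$ are any bounded below spectra with finite homotopy groups, there is a reflexive $X$ with $\tau_{\leq n}X\simeq\tau_{\leq n}P$ and $\tau_{\leq n}DX\simeq\tau_{\leq n}Q$.
\end{enumerate}
\medskip

One can then ask how close to strongly dualizable these spectra can be. Theorem~\ref{main} and Proposition~\ref{necessary} give the following answer.\\

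\noindent\textbf{Theorem C:} In Theorem B one can arrange that every smash power $X^{\w a}$ is reflexive, with dual $(DX)^{\w a}$. Given a spectrum $E$ of finite type, one can always arrange in addition that $DX\w E\to F(X,E)$ is an equivalence if and only if $F(\hfp,E)=0$. This condition holds for $E=BP$.\\

The one deep input is the theorem of Margolis and Lin. It implies that a finite torsion spectrum has the same cohomotopy as each of its connective covers; Neisendorfer's theorem on connected covers of finite complexes~\cite{Nei} is an unstable relative of this fact. So, given a pairing $A\w C\to S$ of finite spectra, we can correct the cohomotopy of $A$ towards the homotopy of $C$ by attaching finitely many cells to $A$, all in very high dimensions. We then do the same with $A$ and $C$ exchanged, and continue as in a back-and-forth argument. The cells are too high to disturb the homotopy groups used in earlier steps, and the limiting pairing is perfect.

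Section~\ref{sect-prelim} fixes notation and collects the known facts that we use. Section~\ref{sect-main} contains the construction. Section~\ref{sect-ft} applies it to spectra of finite type, and Section~\ref{sect-other} forms infinite products to obtain larger examples.

\section{Preliminaries}\label{sect-prelim}

\subsection{Categorical setting}
We work in the stable $\infty$-category of $p$-local spectra~\cite{Lur}, with unit $S$, smash product $\w$ and function spectra $F(-,-)$. Limits and colimits are taken in this $\infty$-category. The cofiber of a map $A\to B$ is written $B/A$. A spectrum is \emph{finite} if it lies in the thick subcategory generated by $S$.

\begin{definition}
A \emph{pairing} $(A,C)$ consists of two spectra and a map $A\w C\to S$. Its \emph{transpose} $(C,A)$ is obtained by switching the factors. A pairing is \emph{perfect} if both adjoints $A\to DC$ and $C\to DA$ are equivalences. A \emph{map of pairings} $(A,C)\to(A',C')$ consists of maps $A\to A'$ and $C\to C'$, together with a homotopy between the first pairing and the restriction of the second.
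\end{definition}

A sequence of maps of pairings $(A_0,C_0)\to(A_1,C_1)\to\cdots$ has a colimit $(X,Y)$, with $X=\colim A_i$ and $Y=\colim C_i$, because $X\w Y\simeq\colim (A_i\w C_i)$.

\begin{lemma}\label{perfect}
If $(X,Y)$ is a perfect pairing, then $X$ and $Y$ are reflexive.
\end{lemma}

\begin{pf}
The adjoint $X\to DY$ is the composite of the natural map $X\to DDX$ with the dual of the adjoint $Y\to DX$. Thus $X\to DDX$ is an equivalence. For $Y$, use the transpose.
\end{pf}

\subsection{Background on connectivity}
A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees less than $n$. Such spectra are closed under extensions and colimits, and the smash product of an $m$-connective and an $n$-connective spectrum is $(m+n)$-connective. A spectrum is of \emph{finite type} if it is bounded below and each homotopy group is finitely generated over $\mathbb{Z}_{(p)}$. It is \emph{torsion} if its rationalization is zero.

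By Serre's theorem, finite spectra are of finite type. A torsion spectrum of finite type has finite homotopy groups. This applies to $F(T,E)\simeq DT\w E$ whenever $T$ is finite and torsion and $E$ is of finite type.

\begin{lemma}\label{notfinite}
If $X$ is nonzero, and $X$ and $DX$ are both $1$-connective, then $X$ is not finite.
\end{lemma}

\begin{pf}
Otherwise $F(X,X)\simeq DX\w X$ would be $2$-connective, and the identity of $X$ would be null.
\end{pf}

\begin{lemma}\label{skeleta}
Let $V$ be an $r$-connective torsion spectrum of finite type. Then $V$ is the colimit of a sequence $0=W_0\to W_1\to\cdots$ of finite $r$-connective torsion spectra, with $V/W_m$ being $(r+m)$-connective.
\end{lemma}

\begin{pf}
Suppose $W_m\to V$ has been constructed. The group $G=\pi_{r+m}(V/W_m)$ is finite. Let $M$ be the Moore spectrum with homology $G$ in degree $r+m$, and choose $M\to V/W_m$ inducing an isomorphism on $\pi_{r+m}$. Put $W_{m+1}=V\times_{V/W_m}M$. This is an extension of $M$ by $W_m$, so it is finite, $r$-connective and torsion. Moreover $V/W_{m+1}\simeq (V/W_m)/M$ is $(r+m+1)$-connective. Since these connectivities tend to infinity, the colimit is $V$.
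\end{pf}

\begin{lemma}\label{powers}
For a map $A\to B$ and an integer $a\geq 1$, the cofiber $B^{\w a}/A^{\w a}$ has a finite filtration with quotients
$$B^{\w j}\w (B/A)\w A^{\w(a-1-j)},\qquad 0\leq j<a.$$
\end{lemma}

\begin{pf}
Factor $A^{\w a}\to B^{\w a}$ by changing one smash factor at a time.
\end{pf}

\begin{lemma}\label{towers}
Let $K_0\leftarrow K_1\leftarrow\cdots$ be a tower of spectra with limit $K$.
\begin{enumerate}
\item Suppose that for each $k$ the map $\pi_kK_{i+1}\to\pi_kK_i$ is zero for all large $i$. Then $K=0$.
\item If all the groups $\pi_kK_i$ are finite, then $\pi_kK\cong\lim_i\pi_kK_i$.
\item If all the groups $\pi_kK_i$ are finite and $K=0$, then for each $k$ the map $\pi_kK_i\to\pi_kK_0$ is zero for all large $i$.
\end{enumerate}
\end{lemma}

\begin{pf}
In each case the towers of homotopy groups satisfy the Mittag-Leffler condition. The Milnor sequence then gives (1) and (2). In a Mittag-Leffler tower, the image of the $i$th group in the zeroth equals the image of the limit for all large $i$. This gives (3).
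\end{pf}

\subsection{Background on cohomological Bousfield classes}
Following Hovey~\cite{Hov}, the \emph{cohomological Bousfield class} of a spectrum $E$ is
$$\cbc{E}=\{V\;|\;F(V,E)=0\}.$$
It is a localizing subcategory. Since $F(U\w V,E)\simeq F(U,F(V,E))$, it is also closed under smashing with any spectrum.

\begin{definition}
A spectrum $E$ is \emph{admissible} if it is of finite type and $\hfp\in\cbc{E}$.
\end{definition}

\begin{theorem}[\cite{Mar}, \cite{Lin}, {\cite[Sect.~4]{Rav}}]\label{lin}
We have $F(\hfp,S)=0$ and $F(\hfp,BP)=0$. That is, $S$ and $BP$ are admissible.
\end{theorem}

In Ravenel's formulation, $S$ and $BP$ are local with respect to the wedge of the Morava $K$-theories $K(n)$, $0\leq n<\infty$, whereas $\hfp$ is acyclic.

\begin{lemma}\label{invisible}
Let $E$ be admissible. Let $Z\to B$ be a map such that $B/Z$ has finitely many nonzero homotopy groups, all of them finite. Then $B^{\w a}/Z^{\w a}\in\cbc{E}$ for every $a\geq 1$.
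\end{lemma}

\begin{pf}
The spectrum $B/Z$ lies in the thick subcategory generated by $\hfp$, hence in $\cbc{E}$. Now apply Lemma~\ref{powers}.
\end{pf}

\section{Making a pairing perfect}\label{sect-main}

We begin by naming the spectra that measure the failure of duality for a pairing.

\begin{definition}
Let $(A,C)$ be a pairing, $a\geq1$ an integer and $E$ a spectrum. The $a$th smash power of the pairing, smashed with $E$, is adjoint to a map
$$C^{\w a}\w E\longrightarrow F(A^{\w a},E).$$
Its cofiber is the \emph{defect} $K^a_E(A,C)$.
\end{definition}

Thus $(A,C)$ is perfect exactly when $K^1_S(A,C)$ and $K^1_S(C,A)$ are both zero. If $(X,Y)$ is a pairing, then any maps $A\to X$ and $C\to Y$ give a pairing $(A,C)$ by restriction. In this way $K^a_E(A,C)$ is a functor of two variables, contravariant in spectra $A$ over $X$ and covariant in spectra $C$ over $Y$.

\begin{lemma}\label{defect}
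In this situation, write $K=K^a_E$.
\begin{enumerate}
\item If $A$ is the colimit of a sequence $A_0\to A_1\to\cdots$, then $K(A,C)\simeq\lim_iK(A_i,C)$.
\item For a map $C\to C'$ over $Y$, the fiber of $K(A,C)\to K(A,C')$ is $(C'^{\w a}/C^{\w a})\w E$.
\item If $C$ is finite and $B=DC$, then $K(A,C)\simeq\Sigma F(B^{\w a}/A^{\w a},E)$, where $A\to B$ is the adjoint of the pairing.
\end{enumerate}
\end{lemma}

\begin{pf}
For (1), we have $A^{\w a}\simeq\colim A_i^{\w a}$, so $F(A^{\w a},E)\simeq\lim F(A_i^{\w a},E)$, and limits of spectra commute with cofibers. Part (2) is the octahedral axiom for the composite
$$C^{\w a}\w E\to C'^{\w a}\w E\to F(A^{\w a},E).$$
For (3), finiteness of $C$ gives $C^{\w a}\w E\simeq F(B^{\w a},E)$. Under this equivalence, the map defining $K(A,C)$ is restriction along $A^{\w a}\to B^{\w a}$.
\end{pf}

\begin{definition}
A pairing $(A,C)$ is \emph{nearly perfect} if $A$ and $C$ are finite and $A\to DC$ is a rational equivalence.
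\end{definition}

For finite $A$ and $C$ the two adjoints are dual to one another. Therefore the transpose of a nearly perfect pairing is nearly perfect.

The next proposition is the inductive step. It does not claim that the new defect is small, only that it maps trivially to the old one in finitely many chosen degrees.

\begin{proposition}\label{step}
Let $(A,C)$ be a nearly perfect pairing and $r$ an integer. Let $\Lambda$ be a finite set of triples $(a,E,k)$, with $a\geq1$, $E$ admissible and $k\in\mathbb{Z}$. Then there is a map of pairings $(A,C)\to(A',C)$, which is the identity on $C$, such that the following hold.
\begin{enumerate}
\item The pairing $(A',C)$ is nearly perfect.
\item The cofiber $A'/A$ is finite, torsion and $r$-connective.
\item For each $(a,E,k)\in\Lambda$, the map $\pi_kK^a_E(A',C)\to\pi_kK^a_E(A,C)$ is zero.
\end{enumerate}
\end{proposition}

\begin{pf}
Put $B=DC$ and $T=B/A$. Then $T$ is finite and torsion, so its cover $\tau_{\geq r}T$ is an $r$-connective torsion spectrum of finite type. Write $\tau_{\geq r}T=\colim W_m$ as in Lemma~\ref{skeleta}, and define
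$$Z_m=B\times_TW_m,\qquad Z=\colim Z_m.$$
The projections to $B=DC$ give compatible pairings $(Z_m,C)$ and $(Z,C)$. Since $W_0=0$, we have $(Z_0,C)=(A,C)$. Pullback squares of spectra are pushout squares, so
$$Z_m/A\simeq W_m,\qquad B/Z_m\simeq T/W_m,\qquad B/Z\simeq\tau_{\leq r-1}T.$$
The first two equivalences show that $A'=Z_m$ satisfies (1) and (2) for every $m$.

Now fix $(a,E,k)\in\Lambda$ and write $K=K^a_E$. The spectrum $\tau_{\leq r-1}T$ has finitely many nonzero homotopy groups, all finite. By Lemmas~\ref{defect} and~\ref{invisible},
$$\lim_mK(Z_m,C)\simeq K(Z,C)\simeq\Sigma F(B^{\w a}/Z^{\w a},E)=0.$$
On the other hand, $B^{\w a}/Z_m^{\w a}$ is finite and torsion by Lemma~\ref{powers}. As $E$ is of finite type, Lemma~\ref{defect}(3) shows that each $K(Z_m,C)$ has finite homotopy groups. By Lemma~\ref{towers}(3), the map
$$\pi_kK(Z_m,C)\to\pi_kK(A,C)$$
is zero for all large $m$. Because $\Lambda$ is finite, a single $m$ works for all of its members, and we take $A'=Z_m$.
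\end{pf}

\begin{theorem}\label{main}
Let $(A,C)$ be a nearly perfect pairing, $N$ an integer, and $\EE$ a countable set of admissible spectra. Then there is a map of pairings $(A,C)\to(X,Y)$ with the following properties.
\begin{enumerate}
\item The cofibers $X/A$ and $Y/C$ are $N$-connective torsion spectra of finite type.
\item For every $a\geq1$ and $E\in\EE$, the maps
$$Y^{\w a}\w E\to F(X^{\w a},E)\qquad\text{and}\qquad X^{\w a}\w E\to F(Y^{\w a},E)$$
are equivalences.
\item For every $a\geq 1$ the pairing $(X^{\w a},Y^{\w a})$ is perfect. In particular $X^{\w a}$ is reflexive, with dual $Y^{\w a}$.
\end{enumerate}
\end{theorem}

\begin{pf}
We may assume $N\geq0$. By Theorem~\ref{lin} we may also assume $S\in\EE$, and then (3) follows from (2) and Lemma~\ref{perfect}.

The set of all triples $(a,E,k)$ with $a\geq1$, $E\in\EE$ and $k\in\mathbb{Z}$ is countable. Write it as the union of finite sets $\Lambda_0\subseteq\Lambda_1\subseteq\cdots$. Starting from $(A_0,C_0)=(A,C)$, we construct maps of nearly perfect pairings
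$$(A_i,C_i)\to(A_{i+1},C_i)\to(A_{i+1},C_{i+1}).$$
The first is obtained by applying Proposition~\ref{step} to $(A_i,C_i)$, and the second by applying it to the transpose $(C_i,A_{i+1})$. Both times we take $r=N+i$ and $\Lambda=\Lambda_i$. Thus $A_{i+1}/A_i$ and $C_{i+1}/C_i$ are finite, torsion and $(N+i)$-connective, and for $(a,E,k)\in\Lambda_i$ both of the following maps are zero.
\begin{align}
\pi_kK^a_E(A_{i+1},C_i)&\longrightarrow\pi_kK^a_E(A_i,C_i)\label{forth}\\
\pi_kK^a_E(C_{i+1},A_{i+1})&\longrightarrow\pi_kK^a_E(C_i,A_{i+1})\label{back}
\end{align}

Let $(X,Y)$ be the colimit. Each pairing in the sequence is a restriction of $(X,Y)$, and the cofibers $X/A_i$ and $Y/C_i$ are $(N+i)$-connective. For fixed $k$ and large $i$, the group $\pi_k(X/A)\cong\pi_k(A_i/A)$ is finite, and likewise for $Y/C$. This proves (1).

For (2), fix $a$ and $E$, and write $K=K^a_E$. Choose $b\geq0$ such that $A$, $C$ and $E$ are $(-b)$-connective. Then all the $A_i$ and $C_i$, as well as $X$ and $Y$, are $(-b)$-connective. By Lemma~\ref{powers}, the spectra
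$$(Y^{\w a}/C_i^{\w a})\w E\qquad\text{and}\qquad(X^{\w a}/A_i^{\w a})\w E$$
are $(N+i-ab)$-connective.

Given $k$, let $i$ be so large that $(a,E,k)\in\Lambda_i$ and $N+i-ab>k$. Consider the commutative square
$$
\xymatrix{
\pi_kK(A_{i+1},C_i)\ar[r]\ar[d] & \pi_kK(A_{i+1},Y)\ar[d]\\
\pi_kK(A_i,C_i)\ar[r] & \pi_kK(A_i,Y).
}
$$
By Lemma~\ref{defect}(2), the horizontal arrows are induced by maps with $(k+1)$-connective fiber, so they are isomorphisms. The left arrow is~\eqref{forth}, which is zero. Hence the right arrow is zero. This holds for every $k$ and all sufficiently large $i$, so Lemmas~\ref{defect}(1) and~\ref{towers}(1) give
$$K(X,Y)\simeq\lim_iK(A_i,Y)=0.$$

For the transpose, use the square
$$
\xymatrix{
\pi_kK(C_{i+1},A_{i+1})\ar[r]\ar[d] & \pi_kK(C_{i+1},X)\ar[d]\\
\pi_kK(C_i,A_{i+1})\ar[r] & \pi_kK(C_i,X).
}
$$
For the same values of $i$, the horizontal arrows are isomorphisms and the left arrow~\eqref{back} is zero. Therefore $K(Y,X)\simeq\lim_iK(C_i,X)=0$. The vanishing of these two defects is statement (2).
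\end{pf}

\begin{corollary}\label{factor}
Let $f:A\to B$ be a rational equivalence of finite spectra, and $N$ an integer. Then $f$ factors as $A\to X\to B$, where $X$ is reflexive, $X$ and $DX$ are of finite type, and the maps $A\to X$ and $DB\to DX$ have $N$-connective cofibers.
\end{corollary}

\begin{pf}
The map $f$ is adjoint to a nearly perfect pairing $(A,DB)$. Let $(A,DB)\to(X,Y)$ be given by Theorem~\ref{main}. Since this is a map of pairings, $f$ is the composite
$$A\to X\simeq DY\to DDB\simeq B.$$
The dual of $X\to B$ is the composite $DB\to Y\simeq DX$.
\end{pf}

\begin{remark}\label{spheres}
If $X$ is torsion, then $F(X,V)=0$ for every spectrum $V$ on which $p$ is invertible. So the dual of $X$ is the same whether it is formed using the integral, the $p$-local or the $p$-complete sphere. When $A$ and $C$ are torsion, the spectra of Theorem~\ref{main} are therefore reflexive in all three senses.
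\end{remark}

\section{Reflexive spectra of finite type}\label{sect-ft}

\subsection{Prescribed truncations}
Any pairing of finite torsion spectra is nearly perfect, even the zero pairing. This has the following consequence.

\begin{theorem}\label{prescribe}
Let $P$ and $Q$ be torsion spectra of finite type, $n$ an integer, and $\EE$ a countable set of admissible spectra. There is a reflexive spectrum $X$, with $X$ and $DX$ torsion and of finite type, such that
$$\tau_{\leq n}X\simeq\tau_{\leq n}P\qquad\text{and}\qquad\tau_{\leq n}DX\simeq\tau_{\leq n}Q.$$
Moreover the pairing $(X,DX)$ has properties (2) and (3) of Theorem~\ref{main}.
\end{theorem}

\begin{pf}
By Lemma~\ref{skeleta} there are finite torsion spectra $A$ and $C$, and maps $A\to P$ and $C\to Q$ with $(n+2)$-connective cofibers. Apply Theorem~\ref{main} to the zero pairing $A\w C\to S$, with $N=n+2$. A map with $(n+2)$-connective cofiber induces an equivalence on $\tau_{\leq n}$. Hence $\tau_{\leq n}X\simeq\tau_{\leq n}A\simeq\tau_{\leq n}P$, and similarly for $DX\simeq Y$.
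\end{pf}

\begin{corollary}\label{example}
For every $n\geq1$ there is a reflexive spectrum $X$, with $X$ and $DX$ torsion and of finite type, such that $\tau_{\leq n}X\simeq\Sigma^n\hfp$ and $\tau_{\leq n}DX=0$. This spectrum is not finite. The wedge $X\vee DX$ is nonzero, $n$-connective and equivalent to its dual.
\end{corollary}

\begin{pf}
Take $P=\Sigma^n\hfp$ and $Q=0$ in Theorem~\ref{prescribe}, and use Lemma~\ref{notfinite}. For the last claim, $D(X\vee DX)\simeq DX\vee DDX\simeq DX\vee X$.
\end{pf}

\begin{remark}
For reflexive $X$ we have $D(X\w DX)\simeq F(X,X)$. As in~\cite{DP}, it follows that a reflexive $X$ is strongly dualizable exactly when the K\"unneth map
$$DU\w DV\to D(U\w V)$$
is an equivalence for $(U,V)=(X,DX)$. For the spectra just constructed, this map is an equivalence whenever $U$ and $V$ are both smash powers of $X$, or both smash powers of $DX$. So the mixed case cannot be replaced by the unmixed ones.
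\end{remark}

\subsection{Duality with coefficients}
Taking $BP\in\EE$ in the construction of Corollary~\ref{example}, we obtain isomorphisms $BP^k(X)\cong BP_{-k}(DX)$. Thus $X$ is an $n$-connective spectrum whose $BP$-cohomology is nonzero and is concentrated in degrees less than $-n$. The corresponding statement for mod $p$ cohomology is of course false. In general, admissibility is exactly the condition that is needed.

\begin{proposition}\label{necessary}
Let $E$ be of finite type. Suppose that for every nearly perfect pairing $(A,C)$ and every $N$ there is a map of pairings $(A,C)\to(X,Y)$, with $X/A$ and $Y/C$ both $N$-connective, such that $Y\w E\to F(X,E)$ is an equivalence. Then $E$ is admissible.
\end{proposition}

\begin{pf}
Let $u:\hfp\to\Sigma^dE$ be any map, and write $\hfp=\colim W_m$ as in Lemma~\ref{skeleta}. The spectra $F(W_m,E)$ have finite homotopy groups. By Lemma~\ref{towers}(2), it is enough to show that $u$ vanishes on each $W_m$.

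Apply the hypothesis to the pairing $(W_m,0)$. Then $Y$ is $N$-connective, and $E$ is bounded below, so by taking $N\geq 2$ large enough we have
$$[X,\Sigma^dE]\cong\pi_{-d}(Y\w E)=0.$$
The obstruction to extending $W_m\to\hfp$ over $X$ lies in $H^1(X/W_m;\mathbb{F}_p)$, which is zero. Hence the restriction of $u$ to $W_m$ factors through $X$, and so it is null.
\end{pf}

\subsection{Brown--Comenetz duals}
Let $I$ be the Brown--Comenetz dual of the sphere~\cite{BC}, and write $IX=F(X,I)$. Then $\pi_kIX\cong\operatorname{Hom}(\pi_{-k}X,\mathbb{Q}/\mathbb{Z}_{(p)})$. For finite $X$ one has $IX\simeq DX\w I$. Although $I$ is not of finite type, this formula persists for our examples.

\begin{proposition}
Let $(X,Y)$ be a perfect pairing of torsion spectra of finite type. Then the induced map $Y\w I\to IX$ is an equivalence.
\end{proposition}

\begin{pf}
The functor $F(-,I)$ detects equivalences, so it suffices to show that
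$$IIX\to F(Y\w I,I)\simeq F(Y,F(I,I))$$
is an equivalence. The natural map $X\to IIX$ is an equivalence, as $X$ has finite homotopy groups. Its composite with the displayed map is
$$X\to F(Y,S)\to F(Y,F(I,I)).$$
The first arrow is an equivalence by hypothesis. The second is an equivalence because $Y$ is torsion and the cofiber of $S\to F(I,I)$ is the rational spectrum $H(\mathbb{Z}_p/\mathbb{Z}_{(p)})$.
\end{pf}

With $X$ as in Corollary~\ref{example}, smashing $I$ with the $n$-connective spectrum $DX$ therefore moves its top homotopy group down, from degree $0$ to degree $-n$.

\begin{question}
Can a $p$-local suspension spectrum be reflexive without being finite? In particular, is $\bigvee_{n\geq0}S^n$ reflexive?
\end{question}

\section{Other reflexive spectra}\label{sect-other}

Theorem~\ref{prescribe} supplies reflexive spectra whose homotopy and cohomotopy are both sparse in a long range of degrees. This allows us to take infinite products of them.

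\begin{proposition}\label{products}
Let $\{X_i\}$ be a set of reflexive spectra. Suppose that $\bigvee DX_i\to\prod DX_i$ is an equivalence, and that the cofiber of $\bigvee X_i\to\prod X_i$ lies in $\cbc{S}$. Then $\prod X_i$ is reflexive, with dual $\bigvee DX_i$.
\end{proposition}

\begin{pf}
Put $X=\prod X_i$ and $Y=\bigvee DX_i$. The projections and the evaluation maps define a pairing $(X,Y)$. The adjoint $X\to DY\simeq\prod DDX_i$ is the product of the equivalences $X_i\to DDX_i$. For the other adjoint, consider
$$Y\to DX\to D\Big(\bigvee X_i\Big)\simeq\prod DX_i.$$
The composite is an equivalence by the first hypothesis, and the second arrow is an equivalence by the second. So the pairing is perfect, and Lemma~\ref{perfect} applies.
\end{pf}

In each application below, $i$ runs over a set of positive integers and $\tau_{\leq i}DX_i=0$. Then only finitely many of the $DX_i$ have homotopy in any one degree, so the first hypothesis holds.

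\begin{corollary}\label{count}
There are exactly $2^{\aleph_0}$ equivalence classes of reflexive spectra of finite type.
\end{corollary}

\begin{pf}
A spectrum of finite type is a sequential colimit of finite spectra. The homotopy category of finite spectra has a countable skeleton, and this gives the upper bound.

For the lower bound, let $X_i$ be the spectrum of Corollary~\ref{example} for $n=i$. For a set $J$ of positive integers, put $X_J=\bigvee_{i\in J}X_i$. Since $X_i$ is $i$-connective, this wedge is also the product, and it has finite homotopy groups. It is reflexive by Proposition~\ref{products}. If $J\neq J'$, let $i$ be the least element of their symmetric difference. Then the orders of $\pi_iX_J$ and $\pi_iX_{J'}$ differ by a factor of $p$.
\end{pf}

Finally, reflexivity implies neither half of the definition of finite type.

\begin{corollary}
There is a reflexive spectrum $X$ with $\pi_kX\cong\mathbb{Z}/p$ for every $k<0$.
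\end{corollary}

\begin{pf}
For $i\geq1$, use Theorem~\ref{prescribe} to choose a reflexive $X_i$ with $\tau_{\leq i}X_i\simeq\Sigma^{-i}\hfp$ and $\tau_{\leq i}DX_i=0$. We have $\pi_kX_i=0$ whenever $i>|k|$, so the wedge of the $X_i$ is their product. Now apply Proposition~\ref{products}.
\end{pf}

\begin{corollary}
There is a connective reflexive spectrum $X$ such that $\pi_0X$ is uncountable and $DX$ is of finite type.
\end{corollary}

\begin{pf}
For $i\geq 1$, use Theorem~\ref{prescribe} to choose $X_i$ with $\tau_{\leq i}X_i\simeq\hfp$ and $\tau_{\leq i}DX_i=0$. The map $\bigvee X_i\to\prod X_i$ is an isomorphism on $\pi_k$ for $k\neq0$, and on $\pi_0$ it is the inclusion $\bigoplus\mathbb{F}_p\to\prod\mathbb{F}_p$. Its cofiber is therefore a wedge of copies of $\hfp$, which lies in $\cbc{S}$ by Theorem~\ref{lin}. By Proposition~\ref{products}, $X=\prod X_i$ is reflexive. Its dual $\bigvee DX_i$ is of finite type, since each $DX_i$ is of finite type and $(i+1)$-connective.
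\end{pf}

All the examples in this paper have homotopy groups of cardinality at most $2^{\aleph_0}$. We do not know whether there is any bound in general.

\begin{question}
Is there only a set of equivalence classes of reflexive spectra?
\end{question}

\end{document}
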